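\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lessapprox}

\begin{document}

\title{Exact asymptotics for the contact process on a bipartite spatial network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the contact process on the random connection hypergraph, a scale-free bipartite graph in $\mathbb R^d$, with infection rates $\lambda$ and $\lambda^a$ in the two directions. For $d=1$, Fernley, Hirsch and Valesin found the survival probability as $\lambda\to0$ up to unspecified powers of $\log\frac1\lambda$. We find it up to a factor $1+o(1)$, in every dimension and for all parameters in their range, phase boundaries included. On one boundary the correction is a power of $\log\log\frac1\lambda$.
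\end{abstract}

\maketitle

\section{Introduction}

The contact process \cite{Harris} is a basic model for an infection that gives no immunity. On networks with power-law degrees it typically survives at every infection rate \cite{CD}, and one asks how the survival probability vanishes with the rate. We answer this question, including the leading constant, for a bipartite spatial network.

Bipartite networks describe infections that alternate between two populations, such as hosts and vectors, or people and the places they visit. The two directions of transmission then need not have the same rate. Our network is the random connection hypergraph of \cite{BHJO}, in which two families of weighted Poisson points are joined according to their distance and the product of their weights.

Fernley, Hirsch and Valesin \cite{FHV} studied the contact process on this graph in dimension one, with rates $\lambda$ and $\lambda^a$. They identified an exponent $A_\star$ such that the survival probability $\theta(\lambda)$ satisfies
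\begin{equation}\label{eq:FHV}
(\log\tfrac1\lambda)^{-C}\lambda^{A_\star}\le\theta(\lambda)\le(\log\tfrac1\lambda)^{C}\lambda^{A_\star},
\end{equation}
and they left the logarithmic factor open.

Theorem~\ref{thm:main} replaces \eqref{eq:FHV} by an asymptotic equivalence. The logarithmic factor is a power of $\log\frac1\lambda$, except on one phase boundary, where it is a power of $\log\log\frac1\lambda$. This exception occurs even when the two rates are equal. We are not aware of an earlier determination of the leading constant for the contact process on a scale-free random graph.

Section~\ref{s:model} defines the model and states the theorem. Sections~\ref{s:lower} and~\ref{s:upper} prove the lower and upper bounds, without using \eqref{eq:FHV}. The Appendix analyses the fixed-point equation that appears in the statement.

\section{Background, model definition and main results}\label{s:model}

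\subsection{Classical contact process}
In the classical process, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$. For power-law Galton--Watson trees, Mountford, Valesin and Yao \cite{MVY} found the survival probability up to constant factors. Results of the same precision hold for hyperbolic graphs \cite{LMSV} and for a class of geometric graphs \cite{GG}. From these works we take the idea of separating vertices of large degree, called \emph{stars}, from the rest of the graph. Passing the infection between stars through a common neighbour is also used in \cite{GG,FHV}.

Leading constants require a precise description of a star. Huang and Durrett \cite{HD} showed that a star with $n$ leaves holds the infection for time $\exp((1+o(1))\lambda^2n)$ when $\lambda^2n\to\infty$. Fernley \cite{F} described the centre by a Poisson process of returns when $\lambda^2n$ is of order one, and used this to find the local survival threshold on trees of large degree. We need both regimes, with two rates, in a graph with many short cycles.

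\subsection{Random connection hypergraph}
Fix $d\ge1$, write $\|x\|:=|x|^d$, and let $\omega$ be the volume of the unit ball. Throughout, $\{i,j\}=\{1,2\}$. Fix $\gamma_1,\gamma_2\in(0,1)$ with $\gamma_1+\gamma_2>1$.

The vertices of type $i$ form a Poisson process $\mathcal P_i$ of unit intensity on $\mathbb R^d\times(0,1)$, and $\mathcal P_1,\mathcal P_2$ are independent. A type-$i$ vertex with second coordinate $u$ has \emph{weight} $u^{-\gamma_i}$. We identify a vertex with its position $x$ and write $w_x$ for its weight. Vertices of opposite types are adjacent, $x\sim y$, if $\|x-y\|\le w_xw_y$. We add a type-1 root $o$ at the origin, with a uniform second coordinate, and call the graph $\mathcal G$. The model of \cite{FHV} is the case $d=1$, $\omega=2$.

Put
\[
\beta_i:=\frac{1-\gamma_i}{\gamma_i},\qquad \kappa_i:=\frac{\omega}{1-\gamma_i},\qquad \mathfrak m:=\frac{\omega}{(1-\gamma_1)(1-\gamma_2)}.
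\]
The assumption $\gamma_1+\gamma_2>1$ means $\beta_1\beta_2<1$. Type-$i$ weights have the law $\mu_i$ below, and $\nu_i$ is its size-biased version:
\[
\mu_i([w,\infty))=w^{-1-\beta_i},\qquad \nu_i([w,\infty))=w^{-\beta_i}\quad(w\ge1),\qquad \omega w\,\mu_i(\dd w)=\kappa_i\nu_i(\dd w).
\]
The weights of the neighbours of a type-$i$ vertex of weight $w$ form a Poisson process with intensity $\kappa_jw\,\nu_j$. The mean degree of the root is $\mathfrak m$.

\subsection{Contact process on $\mathcal G$ with type-dependent infection rates}
Infected vertices recover at rate $1$, and those of type $i$ infect each neighbour at rate $\lambda_i$, where $\lambda_1=\lambda$ and $\lambda_2=\lambda^a$ for a fixed $a>0$. Let $\theta(\lambda)$ be the probability, averaged over $\mathcal G$, that the infection started from $o$ survives forever. Put
\[
\e:=\lambda_1\lambda_2,\qquad L:=\log\tfrac1\e,\qquad t_1:=\frac1{1+a},\qquad t_2:=\frac a{1+a},\qquad s_i(w):=\kappa_j\e w,
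\]
so that $\lambda_i=\e^{t_i}$. We call $s_i(w)$ the \emph{strength} of a type-$i$ vertex of weight $w$. Since $\beta_1\beta_2<1$, the equations
\[
\chi_i=t_i+\beta_j\tau_j,\qquad \tau_i=\chi_i\wedge1
\]
have a unique solution, namely $\tau_i=\min\{1,\ t_i+\beta_j,\ (t_i+\beta_jt_j)/(1-\beta_1\beta_2)\}$. These three terms correspond to the stars, bridges and direct spreaders of \cite{FHV}.

The next three observations are heuristic. They introduce the remaining notation.

\begin{itemize}
\item[(a)] \emph{Stars.} While infected, a vertex of strength $s$ sends out infections that later come back at rate about $s$. Its total infected time is then close to $T_s$, the hitting time of $0$ for the chain that starts at $1$ and jumps from $k$ to $k+1$ at rate $s$ and to $k-1$ at rate $k$. This is the busy period of an $M/M/\infty$ queue.
\item[(b)] \emph{Self-consistency.} Suppose $\beta_1,\beta_2<1$, and let $q_i$ be the survival probability from a typical type-$i$ neighbour. A type-$i$ vertex of strength $s$ starts surviving infections at rate $sq_j/\lambda_j$. With
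\[
\phi(s,\rho):=1-\E e^{-\rho sT_s},\qquad G_i(\rho):=\int_0^\infty\phi(s,\rho)\,\beta_is^{-1-\beta_i}\,\dd s,
\]
this suggests that $(q_1,q_2)$ is close to a solution of
\begin{equation}\label{eq:fix}
q_i^\circ=(\kappa_j\e)^{\beta_i}\,G_i(q_j^\circ/\lambda_j),\qquad i=1,2.
\end{equation}
Replacing $T_s$ by a unit exponential gives a two-type version of the mean-field equation of \cite{PSV}.
\item[(c)] \emph{Geometry.} If $\beta_j>1$, a type-$i$ star usually has no star among its neighbours. It reaches the next type-$i$ star through common neighbours, at rate about $\e^{\beta_1\beta_2}$, so it needs strength $\beta_1\beta_2L$. If $\beta_j=1$, it has a Poisson number of comparable neighbours, and these can help.
\end{itemize}

\subsection{Main result}
For $\beta_i<1$ put $\mathsf c_i:=\pi\beta_i/\sin(\pi\beta_i)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $a>0$ and $\gamma_1,\gamma_2\in(0,1)$ with $\gamma_1+\gamma_2>1$. As $\lambda\to0$,
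\[
\theta(\lambda)=(1+o(1))\,\mathfrak m\,\lambda\,q,
\]
where $q=q(\lambda)$ is as follows.
\begin{itemize}
\item[(I)] If $\gamma_1,\gamma_2>\frac12$, then $q=q_2^\circ$, where $(q_1^\circ,q_2^\circ)$ is the unique positive solution of \eqref{eq:fix}. Moreover,
\begin{equation}\label{eq:explicit}
q_2^\circ\sim\begin{cases}
\big(\frac{\kappa_1\e}{(\chi_2-1)L}\big)^{\beta_2}&\text{if }\chi_2>1,\\[1mm]
\big(\frac{\kappa_1\e}{\beta_1\log L}\big)^{\beta_2}&\text{if }\chi_2=1<\chi_1,\\[1mm]
\mathsf c_2(\kappa_1\lambda_2)^{\beta_2}\big(\frac{\kappa_2\e}{(\chi_1-1)L}\big)^{\beta_1\beta_2}&\text{if }\chi_2<1<\chi_1,\\[1mm]
x_2\,\e^{\beta_2\tau_2}&\text{if }\chi_1,\chi_2\le1.
\end{cases}
\end{equation}
Here $(x_1,x_2)$ is the unique positive solution of $x_i=\mathsf c_i(\kappa_jx_j)^{\beta_i}$ if $\chi_i<1$, and $x_i=\kappa_j^{\beta_i}G_i(x_j)$ if $\chi_i=1$.
\item[(II)] If $\gamma_1<\frac12$, then $q=\big(\frac{\kappa_1\e}{\beta_1\beta_2L}\big)^{\beta_2}$.
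\item[(III)] If $\gamma_1=\frac12$, then
\begin{equation}\label{eq:profile}
q=\Big(\frac{\kappa_1\e}{L}\Big)^{\beta_2}\int_0^\infty p(u)\,\beta_2u^{-1-\beta_2}\,\dd u,
\end{equation}
where $p(u)=0$ for $u\le t_2\wedge\beta_2$, $p(u)=1$ for $u>\beta_2$, and, for $t_2<u<\beta_2$,
\[
p(u)=1-e^{-\kappa_2u/\psi(u)},\qquad \psi(u):=\begin{cases}\beta_2-t_2&\text{if }u<\beta_2-t_2,\\ \beta_2-u&\text{otherwise.}\end{cases}
\]
\item[(IV)] If $\gamma_2\le\frac12$ and $t_1+\beta_2<1+\beta_1$, then $q=\big(\frac{\kappa_1\e}{(\beta_1-t_1)L}\big)^{\beta_2}$.
\item[(V)] If $\gamma_2\le\frac12$ and $t_1+\beta_2\ge1+\beta_1$, then
\[
q=\kappa_1\lambda_2\,\Sigma\,\Big(\frac{\kappa_2\e}{\beta_1\beta_2L}\Big)^{\beta_1},\qquad \Sigma:=\begin{cases}\beta_2/(\beta_2-1)&\text{if }\gamma_2<\frac12,\\ (t_2+\beta_1)L&\text{if }\gamma_2=\frac12.\end{cases}
\]
\end{itemize}
\end{theorem}

Formula \eqref{eq:profile} also covers (II) and (IV), with $p(u)=\mathbf 1\{u>\beta_1\beta_2\}$ and $p(u)=\mathbf 1\{u>\beta_1-t_1\}$ respectively. We use this notation in the proofs.

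\begin{remark}[Comparison with \cite{FHV}]
The power of $\lambda$ in the theorem is $(1+a)\min\{\chi_1,(1+\beta_1)\tau_1\}$. This equals $A_\star$ as defined in \cite{FHV}. (In the case lists (III) and (IV) of the main theorem there, $\nu_{\mathsf S}$ and $\nu_{\mathsf B}$ appear in the opposite order to that given by the definition. We follow the definition.)

Two features are invisible in \eqref{eq:FHV}. In case (V), reaching a star in two steps is more likely than the root being a star, by a power of $L$. The iterated logarithm in \eqref{eq:explicit} occurs when $\gamma_1,\gamma_2>\frac12$, $\frac1{\gamma_1}+\frac1{\gamma_2}>3$ and $a=\frac{2\gamma_1-1}{1-\gamma_1}$, for instance when $a=1$, $\gamma_1=\frac23$ and $\frac12<\gamma_2<\frac23$.
\end{remark}

The theorem is the combination of three propositions.

\begin{proposition}[Fixed point]\label{prop:fix}
In case \textup{(I)}, $G_i$ is finite and
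\begin{equation}\label{eq:lip}
G_i(\rho)\le G_i(r\rho)\le r^{\beta_i}G_i(\rho)\qquad(r\ge1,\ \rho>0).
\end{equation}
Equation \eqref{eq:fix} has a unique positive solution. It satisfies $L^{-C}\le q_i^\circ\e^{-\beta_i\tau_i}\le L^C$ and \eqref{eq:explicit}.
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:lower}
In all cases, $\theta(\lambda)\ge(1-o(1))\mathfrak m\lambda q$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
In all cases, $\theta(\lambda)\le(1+o(1))\mathfrak m\lambda q$.
\end{proposition}

\subsection{Graphical construction and conventions}
Each vertex carries recovery marks at rate $1$, and each directed edge leaving a type-$i$ vertex carries arrows at rate $\lambda_i$. Infection travels along paths with finitely many jumps that follow arrows and avoid recovery marks.

Let $f(x)$ be the survival probability from $x$ given the graph. It increases when vertices are added or weights are raised. If $x$ has type $i$ and $S$ is a set of its neighbours, considering the arrows from $x$ before its first recovery gives
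\begin{equation}\label{eq:first}
\frac{\lambda_i}{1+\lambda_i|S|}\sum_{y\in S}f(y)\le f(x)\le\lambda_i\sum_{y\sim x}f(y).
\end{equation}
Under $\P_{i,w}$ the root has type $i$ and weight $w$. Put $\theta_i(w):=\E_{i,w}f(o)$, which is increasing in $w$, and $q_i:=\int\theta_i\,\dd\nu_i$.

We use Mecke's formula \cite[Theorem~4.4]{LP}: the mean of a sum over tuples of distinct Poisson points is the integral, against the intensity, of the mean of the summand with those points added. For a nonnegative translation-invariant function $F$ of the graph and two vertices, it gives
\begin{equation}\label{eq:mt}
\int\E_{i,w}\Big[\sum_{y\sim o}F(o,y)\Big]\mu_i(\dd w)=\int\E_{j,v}\Big[\sum_{x\sim o}F(x,o)\Big]\mu_j(\dd v).
\end{equation}
We also use that an $M/G/\infty$ queue with arrival rate $\alpha$ and mean service time $m$ has mean busy period $(e^{\alpha m}-1)/\alpha$ \cite{T}. In particular $\E T_s=(e^s-1)/s$, so $\phi(s,\rho)\le\rho(e^s-1)$. The law of $T_s$ is stochastically increasing in $s$.

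Constants $c,C>0$ may depend on $d,\gamma_1,\gamma_2,a$ and on fixed auxiliary parameters, and $\lambda$ is always small. A quantity is \emph{negligible} if it is $O(\e^k)$ for every $k$. We omit negligible additive terms from estimates. By Bernstein's inequality, a Poisson variable $N$ with mean $m$ satisfies
\begin{equation}\label{eq:poi}
N\le(1+1/L)m+L^3
\end{equation}
outside a negligible event, uniformly in $m$. That event contributes a negligible multiple of $1+m$ to $\E N$.

Define
\[
W_i:=\e^{-\tau_i},\quad Q_i:=W_i^{-\beta_i},\quad \delta:=e^{-L^{1/3}},\quad \delta':=e^{-L^{2/3}},\quad b_i':=\delta'W_i,\quad b_i:=\delta W_i,\quad B_i:=W_i/\delta.
\]
A type-$i$ vertex is \emph{light} if its weight is at most $b_i$, and \emph{heavy} otherwise. It is a \emph{target} if its weight is at least $B_i$. We write $X\la Y$ if $X\le\delta^{-C}Y$. The definition of $\chi_i$ and $\tau_i$ gives
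\begin{gather}
\e W_i\le1,\qquad \lambda_iQ_j=\e^{\chi_i},\qquad \lambda_iW_iQ_j\le1\ \text{ with equality if }\chi_i\le1;\label{eq:E1}\\
\beta_j\ge1\ \Longrightarrow\ \beta_i<1\text{ and }\chi_i>1;\label{eq:E2}\\
\beta_j<1\ \Longrightarrow\ \tau_i>\beta_j\tau_j\text{ and }\chi_i<(1+\beta_i)\tau_i.\label{eq:E3}
\end{gather}
For \eqref{eq:E2}, use $\tau_j>t_j$. For the last inequality when $\chi_i>1$, use $\chi_i<t_i+\tau_j\le1+\beta_i$.

\section{Lower bound}\label{s:lower}

We first show that the infection is very likely to survive once it reaches a target. We then estimate the probability of reaching one.

\subsection{Infected time of the centre of a star}

\begin{lemma}\label{lem:bd}
Let $s\ge2$ and $\vartheta>0$. Suppose that a birth-and-death chain starts at $1$ and, at levels $k\le s$, jumps up at rate at least $\vartheta s$ and down at rate at most $\vartheta k$. Its hitting time $T$ of $0$ satisfies
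\[
\P(T\le t)\le3/s+e^2s^2e^{-s}\vartheta t.
\]
\end{lemma}
\begin{proof}
Let $n=\lfloor s\rfloor$. Let $R_k\le k!/s^k$ be the product of the ratios of down-rate to up-rate at levels $1,\dots,k$. By the gambler's ruin formula, the chain hits $0$ before $n$ with probability at most $R_1+\dots+R_{n-1}\le3/s$ from level $1$, and at most $R_{n-1}$ from level $n-1$. So, per unit of time spent at $n$, an excursion that reaches $0$ starts at rate at most
$\vartheta nR_{n-1}\le\vartheta s\,n!/n^n\le e^2s^2e^{-s}\vartheta$.
\end{proof}

\begin{lemma}\label{lem:star}
Fix $\eta>0$. Consider a star with a centre of either type and $n$ leaves, with $\e n$ sufficiently large, and start from the centre infected. Let $t\le e^{(1-\eta)\e n}$ and $r\in(0,\infty]$. With probability at least $1-C/(\e n)-2t/r$, the centre is infected for a total time at least $t$ during $[0,r)$.
\end{lemma}
\begin{proof}
Let the centre have type $i$. Whenever the infected centre sends an arrow to a leaf, resample that leaf's recovery clock and transmission clock. This does not change the law of the process. Call the leaf \emph{armed} if the transmission clock is the smaller one, which has probability $\lambda_j/(1+\lambda_j)$. An armed leaf fires at rate $1+\lambda_j$ and is then unarmed. Ignore all other transmissions from leaves.

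Let $k$ be one plus the number of armed leaves, and run time only while the centre is infected. A recovery of the centre lowers $k$ by one, since the next leaf to fire reinfects it; if $k=1$, we stop. Thus $k$ is a birth-and-death chain. Its up-rate is $\e(n-k+1)/(1+\lambda_j)$. Its down-rate, from recoveries, firings and resamplings, is at most $(1+\lambda_1+\lambda_2)k$. Lemma~\ref{lem:bd} applies with $s=(1-\eta/2)\e n$ and proves the case $r=\infty$.

Healthy periods of the centre start at rate $1$, and those that we wait for have mean length at most $1$. So the real time until the chain stops or has run for time $t$ has mean at most $2t$. Markov's inequality completes the proof.
\end{proof}

\subsection{Survival from targets}

\begin{lemma}\label{lem:relay}
Fix $\eta>0$ and suppose $s:=s_i(w)\ge(\beta_1\beta_2+\eta)L$. Outside an event of $\P_{i,w}$-probability $\exp(-w^c)$, there is a type-$i$ vertex $z$ with $w_z\ge w^{1+c}$ and $\|z\|\le w^C$ that the infection reaches with probability at least $1-C/s$ given the graph.
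\end{lemma}
\begin{proof}
Fix a small $\xi>0$ and put $D=w^{(1+\beta_i)(1+2\xi)}$. The number of type-$i$ vertices $z$ with $\|z\|\le D$ and $w_z\ge w^{1+\xi}$ has mean $\omega w^{(1+\beta_i)\xi}$.

Call a type-$j$ vertex $y$ a \emph{relay} if $\|y\|\le D$ and $w_y\ge2^dD/w$. A relay is adjacent to $o$ and to every such $z$. The mean number of relays is of order $w^{1-\beta_1\beta_2-2\xi\beta_j(1+\beta_i)}$. Call the neighbours of $o$ of weight below $2^dD/w$ \emph{leaves}. Outside an event of probability $\exp(-w^c)$, a vertex $z$ exists, there are at least $(1-\xi)\kappa_jw$ leaves, and there are $n'\ge\e^{\beta_1\beta_2+C\xi-1}$ relays. Here we used $w\ge1/\e$.

Let $I$ be the set of times at which $o$ is infected in the process restricted to $o$ and its leaves. By Lemma~\ref{lem:star}, $|I|\ge e^{(1-2\xi)s}$ with probability at least $1-C/s$.

For a relay $y$ and an integer $k\ge0$, consider the event that an arrow $o\to y$ falls in $I\cap[k,k+1)$, that $y$ has no recovery mark in $[k,k+2)$, and that an arrow $y\to z$ falls in $[k+1,k+2)$. Given $I$, it has probability at least $c\e|I\cap[k,k+1)|$. These events are independent over all $y$ and all $k$ of one parity. So $z$ is missed with probability at most $\exp(-c\e n'|I|)$. For small $\xi$ we have $\e n'e^{(1-2\xi)s}\ge e^{cs}$.
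\end{proof}

\begin{lemma}\label{lem:safe}
There is $c_0>0$ such that, for each $C_0$ and outside a negligible event, every target $z$ with $\|z\|\le\e^{-C_0}w_z$ satisfies $f(z)\ge1-\delta^{c_0}$.
\end{lemma}
We call such targets \emph{safe}. By the strong Markov property, an infection that reaches a safe target survives with probability $1-o(1)$.
\begin{proof}
The mean number of vertices with $\|z\|\le\e^{-C_0}w_z$ is $O(\e^{-C_0})$. By Mecke's formula and monotonicity, it suffices to treat a root of weight $B_i$.

Put $M_k=2^k/\delta$. A type-$i$ vertex has \emph{level} $k$ if its weight is at least $M_kW_i$. Such a vertex $z$ is \emph{$k$-good} if, with probability at least $1-M_k^{-c}$ given the graph, the infection from $z$ reaches some $z'$ of level $k+1$ with $\|z'-z\|\le(M_k/\e)^C$. We claim that a root of level $k$ is $k$-good outside an event of probability $\exp(-M_k^c)$. We may assume that its weight is $M_kW_i$.

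If $\chi_i\ge1$, the claim follows from Lemma~\ref{lem:relay}. If $\chi_i<1$, then $\beta_j<1$ by \eqref{eq:E2}. By \eqref{eq:E1}, the number of neighbours with weight in $[M_{k+1}W_j,2M_{k+1}W_j]$ has mean of order $M_k^{1-\beta_j}/\lambda_i$. If there are at least half that many, one of them is infected before the first recovery with probability at least $1-CM_k^{\beta_j-1}$. This proves the claim.

After $k$ such steps the infection is at some $z$ with $\|z\|\le(M_k/\e)^{C'}$. By Mecke's formula, the probability that for some $k$ this region contains a level-$k$ vertex that is not $k$-good is at most $\sum_kC(M_k/\e)^{C'}\exp(-M_k^c)$, which is negligible. Otherwise the infection reaches vertices of every level with probability at least $1-\sum_kM_k^{-c}$. These vertices stay infected for independent exponential times, which are unbounded, so the infection survives.
\end{proof}

\begin{lemma}\label{lem:strong}
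Fix $\eta>0$. We have $\theta_i(w)\to1$ in each of the following cases:
\begin{itemize}
\item[(a)] $s_i(w)\ge(\beta_1\beta_2+\eta)L$;
\item[(b)] $\beta_j<1$, $\chi_i>1$ and $s_i(w)\ge(\chi_i-1+\eta)L$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume equality in the conditions on $s_i(w)$. In (a), the vertex $z$ of Lemma~\ref{lem:relay} is a safe target with high probability.

In (b), the number of targets adjacent to $o$ has mean $\e^{\beta_j\tau_j-1+o(1)}\to\infty$. So with high probability the arrows from $o$ to safe targets occur at rate $\e^{\chi_i-1+o(1)}$. By Lemma~\ref{lem:star}, the light neighbours of $o$ keep it infected for a total time at least $\e^{-(\chi_i-1+\eta/2)}$ with high probability.
\end{proof}

\subsection{Lower bounds for the survival strategies}

\begin{proposition}[Two adjacent stars]\label{prop:pairlow}
In case \textup{(III)}, let $t_2<u<\beta_2$, $u\ne\beta_2-t_2$ and $s_2(w)=uL$. Then $\liminf\theta_2(w)\ge p(u)$.
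\end{proposition}
\begin{proof}
Here $\tau_1=\tau_2=1$ and $g:=\chi_1-1=\beta_2-t_2>0$. Fix $\eta>0$. The number of neighbours $y$ of $o$ with $s_1(w_y)\ge(\psi(u)+\eta)L$ is Poisson with mean $\kappa_2u/(\psi(u)+\eta)$. Suppose there is one, and choose it using only $\mathcal P_1$.

With high probability, $o$ has $(1-o(1))uL/\e$ light neighbours and $y$ has at least $(\psi(u)+\eta/2)L/\e$. Also, as in Lemma~\ref{lem:strong}(b), arrows from $y$ to safe targets occur at rate at least $\e^{g+o(1)}$. It therefore suffices to infect $y$ for a total time $\e^{-g-c}$, using only these two disjoint stars and the arrows $o\to y$.

Fix a small $\xi>0$. By Lemma~\ref{lem:star}, with high probability $o$ is infected for a total time at least $\e^{-u+\xi}$. Cut this time into about $\e^{t_2-u+\xi}$ blocks of length $1/\lambda_2$. With high probability a positive fraction of the even-numbered blocks contain an arrow $o\to y$. Keep one arrow from each of these. The kept arrows are at least $1/\lambda_2$ apart.

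If $u<g$, then $\psi(u)=g$, and it suffices to apply Lemma~\ref{lem:star} after one arrow.

If $u>g$, then $\psi(u)=\beta_2-u<t_2$. Choose $u'$ with $\psi(u)<u'<t_2\wedge(\psi(u)+\eta/2)$. By Lemma~\ref{lem:star}, each kept arrow independently gives $y$ an infected time $\e^{-u'}$ within the next $1/\lambda_2$ units of time, with probability $1-o(1)$. The total is at least $c\e^{t_2-u-u'+\xi}$, and $u+u'-t_2>g$. Finally let $\eta\to0$.
\end{proof}

\begin{proposition}[Branching among heavy vertices]\label{prop:branch}
In case \textup{(I)}, $q_i\ge(1-o(1))q_i^\circ$ for $i=1,2$.
\end{proposition}
\begin{proof}
Fix $r\in(0,1)$ and choose $\eta>0$ with $(e^{-3\eta}r)^{\beta_i}>r$ for both $i$.

\emph{Exploration.} Start from a heavy root, and process heavy vertices one at a time in order of discovery. To process $x$, follow it from the time at which it was infected by its parent. While $x$ is infected, reveal its arrows to undiscovered vertices, which then become discovered. A heavy one is a child of $x$. For a light one, reveal whether it sends an arrow back to $x$ before its next recovery; if so, that arrow is pending. When $x$ recovers, the next pending arrow reinfects it. If there is none, the processing of $x$ ends. All these infections occur in the contact process.

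Stop when a target is discovered, or when the total infected time of the processed type-$i$ vertices reaches $\eta/\lambda_i$ for some $i$.

Given what has been revealed, the undiscovered vertices form a Poisson process. Its intensity at a type-$j$ point is the original one times $e^{-\lambda_iH}$, where $H$ is the infected time so far of the processed vertices adjacent to that point. Until we stop, this factor is at least $e^{-\eta}$. By discarding some discoveries at random, we make those from $x$ occur at exactly the rate $e^{-\eta}\lambda_i\kappa_jw_x\nu_j(\dd v)$.

Until we stop, the exploration therefore agrees with a two-type branching process. Consider an individual of type $i$ and strength $s$. As in Lemma~\ref{lem:star}, its infected time is the hitting time of $0$ for a chain with up-rate at least $e^{-2\eta}s$ and down-rates at most $e^{\eta}k$. So it dominates $e^{-\eta}T_{e^{-3\eta}s}$. During this time, children are born independently at rate $e^{-\eta}s\lambda_j^{-1}\nu_j(\dd v)$ on $v>b_j$.

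\emph{Survival of the branching process.} Put $F_i(w):=\phi(e^{-3\eta}s_i(w),rq_j^\circ/\lambda_j)$. By \eqref{eq:fix} and \eqref{eq:lip},
\[
\int_0^\infty F_i(w)\,\beta_iw^{-1-\beta_i}\,\dd w\ge(e^{-3\eta}r)^{\beta_i}q_i^\circ.
\]
For $w\le b_i$ we have $F_i(w)\le C\lambda_iwq_j^\circ$. By \eqref{eq:E1} and Proposition~\ref{prop:fix}, this range contributes at most $L^C\delta^{1-\beta_i}Q_i=o(q_i^\circ)$. Hence $\int_{b_i}^\infty F_i\,\dd\nu_i\ge rq_i^\circ$ for both $i$.

Thus, if each child of weight $v$ is marked independently with probability $F_j(v)$, a type-$i$ individual of weight $w$ has a marked child with probability at least $F_i(w)$. By induction on the number of generations, the branching process survives with probability at least $F_i(w)$.

\emph{Conclusion.} If the branching process survives, the exploration is stopped by one of the two rules. Targets are discovered at rate at least $c\lambda_ib_iB_j^{-\beta_j}$ per unit of type-$i$ infected time. So the second rule applies first with probability at most $\sum_i\exp(-cb_iB_j^{-\beta_j})$, which is negligible by \eqref{eq:E3}.

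The number of children born before we stop is dominated by a Poisson variable with mean $C(B_1+B_2)$. Each edge between non-targets has $\|x-y\|\le B_1B_2$. So, outside a negligible event, the target found satisfies $\|z\|\le\e^{-C}w_z$ and is safe. We obtain $\theta_i(w)\ge(1-o(1))F_i(w)$ uniformly in $w>b_i$, and so $q_i\ge(1-o(1))rq_i^\circ$. Let $r\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Apply \eqref{eq:first} to the neighbours of weight at least $h$. With \eqref{eq:poi}, Mecke's formula and monotonicity, this gives for $w\le W_i$
\begin{equation}\label{eq:step}
\theta_i(w)\ge\frac{\lambda_i\kappa_jw}{1+CL^3\lambda_i(1+wh^{-\beta_j})}\int_h^\infty\theta_j\,\dd\nu_j.
\end{equation}
Take $i=1$ and $h=1$, and integrate against $\mu_1$ over $w\le L$. We get $\theta(\lambda)\ge(1-o(1))\mathfrak m\lambda q_2$. It remains to show $q_2\ge(1-o(1))q$.

In case (I) this is Proposition~\ref{prop:branch}. In cases (II)--(IV), the substitution $s_2(w)=uL$ gives
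\begin{equation}\label{eq:subst}
\nu_2(\dd w)=(\kappa_1\e/L)^{\beta_2}\beta_2u^{-1-\beta_2}\,\dd u.
\end{equation}
By Lemma~\ref{lem:strong} and Proposition~\ref{prop:pairlow}, $\liminf\theta_2(w)\ge p(u)$ for almost every $u$. In (IV) we use that $\chi_2-1=\beta_1-t_1>0$. Fatou's lemma gives the claim.

In case (V), define $w_+$ by $s_1(w_+)=(\beta_1\beta_2+\eta)L$. Lemma~\ref{lem:strong}(a) and \eqref{eq:step} with $h=w_+$ give $\theta_2(v)\ge(1-o(1))\kappa_1\lambda_2vw_+^{-\beta_1}$ for $v\le b_2$, because $\lambda_2b_2w_+^{-\beta_1}\le\delta$. Finally $\int_1^{b_2}v\,\nu_2(\dd v)\sim\Sigma$, since $\tau_2=t_2+\beta_1$ when $\beta_2=1$. Let $\eta\to0$.
\end{proof}

\section{Upper bound}\label{s:upper}

In place of the enumeration of ordered traces in \cite{FHV}, we bound the spectral radius of the light part of the graph. This controls all returns to a vertex at once, and leaves only self-avoiding paths to be counted.

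\subsection{The light subgraph}
Let $\cL$ be the set of light vertices $z\ne o$ with $\|z\|\le\e^{-3}$, and let $\mathsf A$ be its adjacency matrix. The \emph{value} of a path is the product, over its steps, of the infection rate of the vertex being left. Put
\[
\sigma_i(h):=\lambda_i\kappa_i\int_1^hv\,\nu_i(\dd v),\qquad \sigma_i:=\sigma_i(b_i),\qquad K:=2\lceil L\rceil.
\]

\begin{lemma}\label{lem:light}
There is $c>0$ such that, with $\zeta:=\delta^c$, we have $\sigma_1\sigma_2\le\zeta$, and the event
\[
\mathcal E:=\{|\cL|\le\e^{-4},\ \sqrt\e\,\|\mathsf A\|_{2\to2}\le\zeta\}
\]
has negligible complement.
\end{lemma}
\begin{proof}
Let $U:=\max\{b_1,\ b_2,\ b_1^{(1-\beta_1)^+}b_2^{(1-\beta_2)^+}\}$. We have $\e b_i\le\delta$. The third term can exceed the other two only if $\beta_1,\beta_2<1$, and then $\e$ times it equals $\delta^{2-\beta_1-\beta_2}(\lambda_1W_1Q_2)(\lambda_2W_2Q_1)$. So $\e U\le\delta^c$ by \eqref{eq:E1}. Also $\sigma_1\sigma_2\le CL^2\e U$.

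Choose $r_i\ge b_i^{(1-\beta_i)^+}$ with $r_1r_2=U$. By \eqref{eq:poi} and Mecke's formula, the following holds outside a negligible event: $|\cL|\le\e^{-4}$, and each type-$i$ vertex $z\in\cL$ has at most $CL^3(1+w_z2^{-k\beta_j})$ neighbours in $\cL$ of weight at least $2^k$, for all $k\ge0$ with $2^k\le b_j$. Summing over $k$,
\[
\sum_{y\in\cL,\,y\sim z}(w_y+r_j)\le CL^4(b_j+w_zr_j)\le CL^4r_j(w_z+r_i).
\]
The positive function $\varphi(z):=r_i^{-1/2}(w_z+r_i)$ therefore satisfies $\mathsf A\varphi\le CL^4\sqrt U\varphi$. As $\mathsf A$ is symmetric and nonnegative, $\|\mathsf A\|_{2\to2}\le CL^4\sqrt U$.
\end{proof}

For a type-$i$ vertex $x$ and $h\le b_j$, let $\Pi_h(x)$ be the total value of the self-avoiding paths $x=x_0,x_1,\dots,x_k$ with $2\le k\le K+1$, $w_{x_1}\le h$, $x_1,\dots,x_{k-1}$ light and $x_k$ heavy. By Mecke's formula each intermediate vertex contributes a factor $\sigma_j(h)$, $\sigma_i$ or $\sigma_j$. Summing the geometric series in $\sigma_1\sigma_2$,
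\begin{equation}\label{eq:Pi}
\E_{i,w}\Pi_h(o)\le C\lambda_iw\,\sigma_j(h)\big(b_i^{-\beta_i}+\sigma_ib_j^{-\beta_j}\big).
\end{equation}
The two terms come from paths ending in type $i$ and in type $j$, respectively.

If $\beta_j<1$, then $\sigma_j(h)\le C(h/W_j)^{1-\beta_j}\lambda_jW_jQ_j$ and $\sigma_j(h)\le C(h/b_j)^{1-\beta_j}\sigma_j$. If $\beta_j\ge1$, then $\sigma_j\la\lambda_j$ and $\sigma_iQ_j\la Q_i=\e^{\beta_i}$. With \eqref{eq:E1} this gives
\begin{equation}\label{eq:Pi2}
\E_{i,w}\Pi_h(o)\la\begin{cases}(h/W_j)^{1-\beta_j}\lambda_iwQ_j&\text{if }\beta_j<1,\\ \e^{1+\beta_i}w&\text{if }\beta_j\ge1.\end{cases}
\end{equation}

\subsection{The infection around one vertex}\label{ss:one}
Fix a graph in $\mathcal E$. Let $x$ be a type-$i$ vertex with $w_x\le2B_i$ and $\|x\|\le B_1B_2$. Assume that $x=o$, or that $x$ and $o$ are both heavy. Fix $h\le b_j$. We dominate the contact process from $x$ by a particle system.

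A \emph{central particle} starts at $x$ and is removed at the recovery marks of $x$. Each arrow $x\to y$ carries an independent \emph{family}, which is activated if the central particle is present at the time of the arrow.
\begin{itemize}
\item If $w_y>h$, the family is a contact process on $\mathcal G$ started from $y$. It is \emph{successful} if it survives.
\item If $w_y\le h$, the family is a branching random walk on $\cL$ started from $y$. Particles die at rate $1$ and give birth on each neighbour at the infection rate of their type. A birth on $x$ is a \emph{return}, and restores the central particle. A birth outside $\cL\cup\{x\}$ is an \emph{exit}. It is discarded, and makes the family \emph{successful}.
\end{itemize}
On $\mathcal E$ the branching random walks die out almost surely. Let $I$ be the set of times at which the central particle is present.

Until the first exit, the occupied set can be coupled to contain the infected set. Indeed, assign to each infected vertex one particle located there, and let the vertex use that particle's clocks. A birth is suppressed only when its destination is occupied, so the assignment can be maintained. (To avoid explosion, do this on finite subgraphs and take limits.) Hence, if $I$ is bounded, survival requires that a successful family be activated.

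\begin{lemma}\label{lem:cavity}
Let $s\ge\e\deg(x)$, $s^+:=(1-\zeta)^{-2}s$, and
\[
\Lambda=\Lambda_h(x):=\lambda_i\sum_{y\sim x,\,w_y>h}f(y)+2\Pi_h(x)+\e^{-6}\zeta^K.
\]
Given the graph, arrows with successful families occur at rate at most $\Lambda$, and $\E\sup I\le e^{s^+}$. Moreover,
\begin{equation}\label{eq:cav}
f(x)\le\Lambda e^{s^+}\qquad\text{and}\qquad f(x)\le1-\E e^{-\Lambda T_s}+2\zeta(e^s-1).
\end{equation}
\end{lemma}
The last term in $\Lambda$ is negligible.
\begin{proof}
The mean number of particles with a given ancestral walk is the value of that walk. A walk of even length $k$ has value $\e^{k/2}$.

\emph{Successes.} A branching random walk reaches generation $K$ with probability at most $\zeta^K|\cL|^{1/2}$, which accounts for the last term of $\Lambda$. An exit from an earlier generation lands on a heavy vertex, because $K+1$ steps from $x$ through light vertices stay within $\|z\|\le\e^{-3}$. Now erase loops from the ancestral walk. The closed walks in $\cL$ at any one vertex have total value at most $(1-\zeta)^{-1}$. So these exits occur at rate at most $(1-\zeta)^{-K}\Pi_h(x)\le2\Pi_h(x)$.

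\emph{Returns.} Let $\mathbf 1$ be the indicator of the neighbours of $x$ in $\cL$. Counting all arrows, activated or not, returns made by particles of generation $k\ge0$ are produced at rate at most
\begin{equation}\label{eq:returns}
\e\,\langle\mathbf 1,(\sqrt\e\,\mathsf A)^k\mathbf 1\rangle\le s\zeta^k.
\end{equation}
Their mean delay after the arrow is $k+1$. So the sum of rate times mean delay is at most $\sum_k(k+1)s\zeta^k=s^+$.

Regard each arrow whose family makes a return as a customer, who stays until the last return. This is an $M/G/\infty$ queue whose arrival rate $\alpha$ and mean service time $m$ satisfy $\alpha m\le s^+$. The set $I$ has ended by the first recovery mark of $x$ that finds the queue empty. Before that mark the queue is idle for a total time of mean $1$, so it has $\alpha$ busy periods on average. Hence $\E\sup I\le1+(e^{\alpha m}-1)\le e^{s^+}$.

\emph{Survival.} Let $I^-\subset I$ be defined using only the unsuccessful families. It is independent of the successful arrows. If none of these falls in $I^-$, then $I=I^-$ and the infection dies out. Thus
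\begin{equation}\label{eq:lap}
f(x)\le1-\E e^{-\Lambda|I|}\le\Lambda\,\E|I|,
\end{equation}
which gives the first bound in \eqref{eq:cav}.

Let $I^0\subset I$ be defined using only the first return of the initial particle of each family. As in Lemma~\ref{lem:star}, $|I^0|$ is the hitting time of $0$ for a birth-and-death chain, now with up-rate at most $s$ and down-rates at least $k$. So $|I^0|$ is dominated by $T_s$. By \eqref{eq:returns}, arrows whose family makes any other return occur at rate at most $s\lambda_j+s\zeta^2/(1-\zeta)\le2\zeta s$. We have $I=I^0$ unless such an arrow falls in $I^0$. This has probability at most $2\zeta s\,\E T_s=2\zeta(e^s-1)$, and \eqref{eq:lap} gives the second bound.
\end{proof}

\subsection{Stars that are too weak}

\begin{proposition}\label{prop:weak}
Suppose $\chi_i>1$, and put
\[
g_i:=\begin{cases}\chi_i-1&\text{if }\beta_j<1,\\ t_i\wedge\beta_i&\text{if }\beta_j=1,\\ \beta_1\beta_2&\text{if }\beta_j>1.\end{cases}
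\]
For each $\eta>0$ there is $c>0$ such that $\theta_i(w)\le\e^c$ whenever $s_i(w)\le(g_i-\eta)L$.
\end{proposition}
\begin{proof}
We may assume equality. Use Lemma~\ref{lem:cavity} with $h=b_j$, and bound $f(y)\le1$ in $\Lambda$. By \eqref{eq:poi}, $e^{s^+}\le\e^{-g_i+\eta-o(1)}$. It suffices to show that $\Lambda\le\e^{g_i-\eta/2}$ outside an event of probability $\e^c$.

By \eqref{eq:Pi2}, $\E\Lambda\la\e^{\chi_i-1}$ if $\beta_j<1$. If $\beta_j=1$, then $\chi_i-1=t_i\wedge\beta_i$ and the same bound holds. Markov's inequality settles these two cases.

Let $\beta_j>1$. We treat the terms of the first sum in $\Lambda$ as paths of length one, and sort all paths by the type of their heavy endpoint $z$.

\emph{Endpoint of type $j$.} By \eqref{eq:Pi}, these paths have mean total value $\la\lambda_iwQ_j\la\e^{\chi_i-1}$. If $\tau_j<1$, this suffices, since $\chi_i-1=\beta_j(t_j+\beta_i)-t_j\ge\beta_1\beta_2$. If $\tau_j=1$, note that the endpoint must satisfy $\|z\|\le(K+1)^dB_iw_z$. The mean number of heavy type-$j$ vertices with this property is $\la\e^{\beta_j-1}$. So there is no such path outside an event of probability $\e^c$.

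\emph{Endpoint of type $i$.} Fix a small $\xi>0$ and put $v=\e^{-\beta_i+\xi}$. If all type-$j$ vertices on the path have weight at most $v$, then $\|z\|\le(K+1)^dv\delta^{-2}w_z$. The mean number of heavy type-$i$ vertices $z\ne o$ with this property is $\la vQ_i=\e^\xi$. For the remaining paths, one factor $\sigma_j$ in the derivation of \eqref{eq:Pi} is replaced by $C\lambda_jv^{1-\beta_j}$, in one of at most $K$ positions. Their mean total value is therefore
\[
\la\e w\,v^{1-\beta_j}Q_i\la\e^{\beta_1\beta_2-\xi(\beta_j-1)}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:pairup}
Under the assumptions of Proposition~\ref{prop:pairlow}, $\limsup\theta_2(w)\le p(u)$.
\end{proposition}
\begin{proof}
Put $g=\beta_2-t_2$ and fix a small $\eta>0$. Let $Y$ be the set of heavy neighbours of $o$, so that $\E|Y|\la1$. With probability $\exp(-\kappa_2u/(\psi(u)-\eta))$, every $y\in Y$ has strength at most $(\psi(u)-\eta)L$. We show that on this event the infection dies out with high probability.

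Build the system of Section~\ref{ss:one} around $o$ with $h=b_1$, and independently around each $y\in Y$ with $h=b_2$, with three changes. Initially only $o$ has its central particle. An activated arrow $o\to y$, $y\in Y$, restores the central particle at $y$. An activated arrow from $y$ to any heavy vertex, including $o$, counts as an exit. The same coupling applies, and the infection dies out if there is no exit. Write $I_o,I_y$ for the presence sets and $s_o^+,s_y^+$ for the constants of Lemma~\ref{lem:cavity}. By \eqref{eq:poi}, with high probability
\[
e^{s_o^+}\le\e^{-u-o(1)},\qquad e^{s_y^+}\le\e^{-\psi(u)+\eta/2}\quad\text{for all }y\in Y.
\]

\emph{Exit rates.} By \eqref{eq:Pi2}, $\E\Pi_{b_1}(o)\la\e^{\beta_2}$. Since $u<\beta_2$, with high probability there is no exit from the system around $o$.

Now sum the exit rates over $y\in Y$. By Mecke's formula and \eqref{eq:Pi2}, the arrows and paths that end at a heavy vertex other than $o$ contribute a mean $\la\lambda_1B_1Q_2\la\e^g$. The arrows $y\to o$ contribute $\lambda_1|Y|$. Reversing a longer path from $y$ to $o$ multiplies its value by $\lambda_2/\lambda_1$, and gives a path of $\Pi_{b_1}(o)$ that ends in type 1. By \eqref{eq:Pi}, these longer paths contribute a mean $\la\lambda_1wQ_1\la\lambda_1$. As $t_1>g$, the total exit rate is at most $\e^{g-o(1)}$ with high probability.

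\emph{Infected times.} The set $I_y$ is the union of the presence sets generated by the activated arrows $o\to y$ taken one at a time. So, given the graph,
\[
\E|I_y|\le\lambda_2\,e^{s_o^+}e^{s_y^+}.
\]
If $u>g$, this is at most $\e^{-g+\eta/3}$.

For a second bound, put $D=\sup I_o$, which is independent of the system around $y$. Presence at $y$ after time $D$ is generated by presence at time $D$, or by a return after $D$ from an arrow sent before $D$. By the computation after \eqref{eq:returns}, the mean number of such returns is at most $s_y^+$. Hence
\[
\E|I_y|\le e^{s_o^+}+(1+s_y^+)e^{s_y^+}.
\]
If $u<g$, this is at most $\e^{-g+c}$.

The probability of an exit from the system around $y$ is at most its exit rate times $\E|I_y|$. The sum over $y\in Y$ is $o(1)$. Let $\eta\to0$.
\end{proof}

\subsection{The self-consistency bound}
The survival probability from a neighbour of $o$ depends on the presence of $o$. This dependence disappears on averaging over the weight of $o$, because a neighbour of large weight has many neighbours like $o$.

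\begin{lemma}\label{lem:avg}
Let $J\subset[1,\infty)$ be an interval with $b_j'\nu_i(J)\ge\e^{-c}$. Then
\[
\int_J\E_{i,w}\Big[\sum_{y\sim o,\,w_y>b_j'}f(y)\Big]\mu_i(\dd w)\le(1+o(1))\,\kappa_j\int_Jw\,\mu_i(\dd w)\int_{b_j'}^\infty\theta_j\,\dd\nu_j.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mt}, the left side equals $\int_{b_j'}^\infty\E_{j,v}[Nf(o)]\,\mu_j(\dd v)$, where $N$ counts the neighbours of $o$ with weight in $J$. This is a Poisson variable with mean $\omega v\int_Jw\,\mu_i(\dd w)\ge\e^{-c}$. Apply \eqref{eq:poi} and $\omega v\mu_j(\dd v)=\kappa_j\nu_j(\dd v)$.
\end{proof}

\begin{proposition}\label{prop:self}
In case \textup{(I)}, $q_i\le(1+o(1))q_i^\circ$ for $i=1,2$.
\end{proposition}
\begin{proof}
Weights above $B_i$ contribute at most $\delta^{\beta_i}Q_i$ to $q_i$. For $w\le b_i'$, \eqref{eq:cav} and \eqref{eq:Pi2} give $\theta_i(w)\la\lambda_iwQ_j$, so these weights contribute $\la(\delta')^{1-\beta_i}Q_i$. Both amounts are $o(q_i^\circ)$.

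Let $b_i'<w<B_i$ and $s=s_i(w)$. Give the root a random weight, drawn from $\mu_i$ conditioned on $J=[w,(1+1/L)w]$. By monotonicity, $\theta_i(w)\le\E f(o)$. Outside a negligible event, $\e\deg(o)\le\hat s:=(1+4/L)s$.

Lemma~\ref{lem:avg} applies by \eqref{eq:E3}. Moreover $q_j\ge L^{-C}Q_j$ by Proposition~\ref{prop:branch}, so \eqref{eq:Pi2} shows that $\E\Pi_{b_j'}(o)=o(\lambda_iwq_j)$. Hence
\[
\E\Lambda_{b_j'}(o)\le\rho s,\qquad \rho=(1+o(1))\,q_j/\lambda_j,
\]
where $\rho$ does not depend on $w$.

Fix $\eta>0$. If $s\le L^{1/4}$, the second bound in \eqref{eq:cav} and Jensen's inequality give
\[
\theta_i(w)\le\phi((1+\eta)s,\rho)+2\zeta(e^{\hat s}-1).
\]
The last term contributes at most $C\zeta e^{2L^{1/4}}\e^{\beta_i}=o(q_i^\circ)$ to $q_i$.

If $s>L^{1/4}$, the first bound gives $\theta_i(w)\le\min\{1,\rho se^{(1+o(1))s}\}$. By Lemma~\ref{lem:bd}, $T_{(1+\eta)s}\ge e^{(1+\eta/2)s}$ with probability $1-o(1)$. Since $1-e^{-Mx}\ge(1-e^{-M})\min\{1,x\}$ for all $M,x>0$, we get
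\[
\theta_i(w)\le(1+o(1))\,\phi((1+\eta)s,\rho).
\]

Integrate against $\nu_i$, use \eqref{eq:lip}, and let $\eta\to0$:
\[
q_i\le(1+o(1))(\kappa_j\e)^{\beta_i}G_i(q_j/\lambda_j)+o(q_i^\circ).
\]
By \eqref{eq:fix} and \eqref{eq:lip}, $R:=\max\{1,q_1/q_1^\circ,q_2/q_2^\circ\}$ satisfies $R\le(1+o(1))R^{\beta_1\vee\beta_2}$. Hence $R\to1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}[Cases \textup{(I)--(IV)}]
Here $\lambda q\ge L^{-C}\e^{\chi_1}$. Also $\chi_1<(1+\beta_1)\tau_1$, by \eqref{eq:E3} in (I)--(III) and by assumption in (IV). So the root is heavy with probability $o(\lambda q)$.

For a light root, \eqref{eq:poi} and \eqref{eq:cav} give $f(o)\le(1+o(1))\Lambda_{b_2'}(o)$. By \eqref{eq:Pi2}, the mean of $\Pi_{b_2'}(o)$ is $\la(\delta')^{1-\beta_2}\e^{\chi_1}$ in (I)--(III), and $\la\e^{1+\beta_1}$ in (IV). In each case it is $o(\lambda q)$. Lemma~\ref{lem:avg} with $J=[1,\infty)$ yields
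\[
\theta(\lambda)\le(1+o(1))\,\mathfrak m\lambda\int_{b_2'}^\infty\theta_2\,\dd\nu_2+o(\lambda q).
\]
In case (I) we conclude by Proposition~\ref{prop:self}.

In cases (II)--(IV), use \eqref{eq:subst}. By Proposition~\ref{prop:weak}, the range $u\le g_2/2$ contributes at most $\e^c(b_2')^{-\beta_2}=o(q)$ to the integral. By Propositions~\ref{prop:weak} and~\ref{prop:pairup}, $\limsup\theta_2(w)\le p(u)$ for almost every $u$. The reverse Fatou lemma on $u>g_2/2$ completes the proof.
\end{proof}

\begin{proof}[Case \textup{(V)}]
Here $\tau_1=1$, $g_1=\beta_1\beta_2$, and $\lambda q$ has order $\e^{1+\beta_1}L^{-\beta_1}\Sigma$. Also
\[
\chi_1=\min\{t_1+\beta_2,\ t_1+\beta_2(t_2+\beta_1)\}\ge1+\beta_1.
\]
Fix a small $\eta>0$ and define $w_-$ by $s_1(w_-)=(\beta_1\beta_2-\eta)L$. By Proposition~\ref{prop:weak}, $\theta_1(w)\le\e^c$ for $w\le w_-$. So heavy roots contribute at most $\e^cb_1^{-1-\beta_1}+w_-^{-1-\beta_1}=o(\lambda q)$.

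By \eqref{eq:first} and \eqref{eq:mt}, light roots contribute at most
\begin{equation}\label{eq:two}
\lambda_1\int\E_{2,v}[Nf(o)]\,\mu_2(\dd v),
\end{equation}
where $N$ is the number of light neighbours of $o$. Split the integral at $v_0:=W_2/\log L$.

\emph{The range $v>v_0$.} By \eqref{eq:poi}, it contributes at most
\[
C\lambda_1\int_{v_0}^\infty\theta_2\,\dd\nu_2\le C\e^{\chi_1}(\log L)^{\beta_2}.
\]
This is $o(\lambda q)$ if $\chi_1>1+\beta_1$, and also if $\beta_2=1$, since then $\Sigma$ has order $L$. In the remaining case $t_1+\beta_2=1+\beta_1$ and $\chi_2=\beta_2>1$. Proposition~\ref{prop:weak} then improves the bound to $C\lambda_1(\e/L)^{\beta_2}=C\e^{1+\beta_1}L^{-\beta_2}=o(\lambda q)$.

\emph{The range $v\le v_0$.} Outside a negligible event, $\e\deg(o)=o(1)$ and $N\le CL^3v$. By \eqref{eq:cav},
\[
f(o)\le(1+o(1))\Big(\lambda_2\sum_{z\sim o,\,w_z>w_-}1+\lambda_2\sum_{z\sim o,\,b_1<w_z\le w_-}f(z)+2\Pi_{b_1}(o)\Big).
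\]
We bound the contributions of the three terms to \eqref{eq:two}. Note that $\int_1^{v_0}v\,\nu_2(\dd v)\sim\Sigma$.

The first sum is independent of $N$, so it contributes at most
\[
(1+o(1))\,\e\,w_-^{-\beta_1}\int_1^{v_0}(\kappa_1v)^2\mu_2(\dd v)=(1+o(1))\,\mathfrak m\lambda_1\cdot\kappa_1\lambda_2\Sigma\,w_-^{-\beta_1}.
\]

By \eqref{eq:mt}, the second sum contributes at most
\[
C\e L^3\int_{b_1}^{w_-}\E_{1,w}[f(o)S]\,\mu_1(\dd w),\qquad S:=\sum_{y\sim o,\,w_y\le v_0}w_y.
\]
For $w\ge b_1$ we have $\E_{1,w}S^2\le CL^2(w^2+wv_0)\la w^2$. By the Cauchy--Schwarz inequality, $\E_{1,w}[f(o)S]\la\e^{c/2}w$. So this contribution is $\la\e^{1+\beta_1+c/2}$.

For the third term, $\sigma_1Q_2\la\e^{\beta_1-1+\chi_1}\le\e^{2\beta_1}$ and $\sigma_1\sigma_2\la\e^{\beta_1}$. By \eqref{eq:Pi}, $\E_{2,v}\Pi_{b_1}(o)\la\lambda_2v\,\e^{2\beta_1}$. So it contributes $\la\e^{1+2\beta_1}$.

The last two contributions are $o(\lambda q)$. Letting $\eta\to0$ completes the proof.
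\end{proof}

\appendix
\section{The fixed-point equation}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Since $\phi(s,\rho)\le\min\{1,\rho(e^s-1)\}$ and $\beta_i<1$, the function $G_i$ is finite. It is clearly increasing. Substituting $x=\rho s$,
\[
\rho^{-\beta_i}G_i(\rho)=\int_0^\infty\big(1-\E e^{-xT_{x/\rho}}\big)\beta_ix^{-1-\beta_i}\,\dd x.
\]
The right side decreases in $\rho$, which proves \eqref{eq:lip}.

As $s\to0$, $T_s$ converges in law to a unit exponential. By dominated convergence,
\begin{equation}\label{eq:Glarge}
G_i(\rho)\sim\rho^{\beta_i}\int_0^\infty\frac{\beta_ix^{-\beta_i}}{1+x}\,\dd x=\mathsf c_i\rho^{\beta_i}\qquad(\rho\to\infty).
\end{equation}
Now let $\rho\to0$ and fix $\eta>0$. The range $s\le(1-\eta)\log\frac1\rho$ contributes $O(\rho^\eta)$ to $G_i(\rho)$. On $s\ge(1+\eta)\log\frac1\rho$, Lemma~\ref{lem:bd} shows that $\phi(s,\rho)\to1$ uniformly. Hence
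\begin{equation}\label{eq:Gsmall}
G_i(\rho)\sim(\log\tfrac1\rho)^{-\beta_i}\qquad(\rho\to0).
\end{equation}

By \eqref{eq:lip}, the right side of \eqref{eq:fix} is a contraction in the coordinates $(\log q_1,\log q_2)$, with constant $\beta_1\vee\beta_2<1$ in the maximum norm. So there is a unique positive fixed point. Since $Q_j/\lambda_j=\e^{\chi_i-1}$, \eqref{eq:Glarge} and \eqref{eq:Gsmall} show that the map moves $(Q_1,Q_2)$ by $O(\log L)$ in these coordinates. Therefore $L^{-C}\le q_i^\circ/Q_i\le L^C$, and $q_j^\circ/\lambda_j=\e^{\chi_i-1+o(1)}$.

If $\chi_i>1$, \eqref{eq:Gsmall} now gives
\[
q_i^\circ\sim\Big(\frac{\kappa_j\e}{(\chi_i-1)L}\Big)^{\beta_i}.
\]
With $i=2$ this is the first line of \eqref{eq:explicit}. If $\chi_2=1<\chi_1$, it shows that $q_1^\circ/\lambda_1$ has order $L^{-\beta_1}$, and \eqref{eq:Gsmall} gives the second line. If $\chi_2<1<\chi_1$, then \eqref{eq:Glarge} gives $q_2^\circ\sim\mathsf c_2(\kappa_1\lambda_2q_1^\circ)^{\beta_2}$, which is the third line.

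Finally let $\chi_1,\chi_2\le1$. The numbers $y_i=q_i^\circ/Q_i$ solve
\[
y_i=\kappa_j^{\beta_i}\e^{\beta_i(1-\chi_i)}G_i(\e^{\chi_i-1}y_j).
\]
By \eqref{eq:Glarge}, these maps converge pointwise to those defining $(x_1,x_2)$. All of them are contractions with the same constant, so the fixed points converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJO} M.~Brun, C.~Hirsch, P.~Juh\'asz and M.~Otto. Random connection hypergraphs. Preprint, 2024.

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.} 37, 2009.

\bibitem{F} J.~Fernley. The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823, 2026.

\bibitem{FHV} J.~Fernley, C.~Hirsch and D.~Valesin. The contact process on a bipartite spatial network. arXiv:2604.00630, 2026.

\bibitem{GG} P.~Gracar and A.~Grauer. The contact process on scale-free geometric random graphs. arXiv:2208.08346, 2022.

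\bibitem{Harris} T.~E.~Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2, 1974.

\bibitem{HD} X.~Huang and R.~Durrett. The contact process on periodic trees. \emph{Electron. Commun. Probab.} 25, 2020.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LMSV} A.~Linker, D.~Mitsche, B.~Schapira and D.~Valesin. The contact process on random hyperbolic graphs: metastability and critical exponents. \emph{Ann. Probab.} 49, 2021.

\bibitem{MVY} T.~Mountford, D.~Valesin and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{PSV} R.~Pastor-Satorras and A.~Vespignani. Epidemic spreading in scale-free networks. \emph{Phys. Rev. Lett.} 86, 2001.

\bibitem{T} L.~Tak\'acs. \emph{Introduction to the Theory of Queues}. Oxford University Press, 1962.

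\end{thebibliography}

\end{document}
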